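\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Trace Reconstruction with Invisible Markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomially many traces suffice to reconstruct an $n$-bit string when the deletion probability $q$ is at most $n^{-\epsilon}$, and do not suffice when $q\gg(\log n)^{-1/3}$. The strings behind the lower bound consist of a periodic background with evenly spaced defects. We show that such strings undergo a phase transition at an inverse polylogarithmic deletion probability: for $q\leq c/\sqrt{\log n\log\log n}$ they can be reconstructed from $\poly(n)$ traces, however far apart the defects are. Although a single defect may be undetectable in a trace, the defects together act as markers, and a decoder can stay synchronized with them for $\exp(\Omega(q^{-2}/\log(1/q)))$ positions. We also show that, at a small constant deletion probability, $\poly(n)$ traces suffice for every string in which each long enough substring, of length $\ell$, contains $\ell^{1/2+\epsilon}$ consecutive bits with a bounded period. Whether \emph{all} strings can be reconstructed from $\poly(n)$ traces at inverse polylogarithmic deletion probability remains open.
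\end{abstract}

\section{Introduction}

A \emph{trace} of a string $x\in\bits^n$ is obtained by deleting each bit independently with probability $q$. Trace reconstruction~\cite{BKKM} asks how many independent traces determine $x$. Its central question has been whether polynomially many are enough.

The answer is now known to depend on $q$. It is positive for $q\leq n^{-\epsilon}$~\cite{OAIupper} and negative when $q^3\log n\to\infty$~\cite{OAIlower}. A wide range lies between these regimes. One might expect the condition $q^3\log n\to\infty$ to be an artifact, and the same construction to work for all $q=n^{-o(1)}$ once its defects are spread further apart. We show that this is not so. The underlying family of strings becomes easy just below $q=(\log n)^{-1/2}$, for every spacing.

\paragraph{Motivation}
Our starting point is the work of Cheraghchi, Gabrys, Milenkovic, and Ribeiro on coded trace reconstruction~\cite{CGMR}. Their codewords carry markers of logarithmic length, each of which can be recognized in a trace, and they ask whether shorter markers can be used. We consider the extreme case, in which a marker is one interruption of a periodic pattern. Deletions create the same interruptions at rate $q$, so that false markers may vastly outnumber true ones. Nevertheless, many true markers at known distances from each other can be detected together. For small $q$ this evidence accumulates faster than synchronization is lost.

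\subsection{Related work}

For constant $q$, the worst-case upper bound $\exp(O(n^{1/3}))$ of~\cite{DOS,NP} was improved to $\exp(\widetilde O(n^{1/5}))$ by Chase~\cite{ChaseU} and to a quasipolynomial bound by Burudgunte, Valiant, and Wang~\cite{BVW}. The bound $\exp((\log n)^{3+o(1)})$ appears in~\cite{OAIupper}. Polynomial bounds for all strings were proved for $q\leq n^{-1/2-\epsilon}$ in~\cite{BKKM}, for $q\leq n^{-1/3-\epsilon}$ in~\cite{CDLSS}, and for $q\leq n^{-\epsilon}$ in~\cite{OAIupper}.

The lower bounds of Holden and Lyons~\cite{HL} and Chase~\cite{ChaseL} hide one defect in an alternating string. The bound $n^{\Omega(\log(q^3\log n))}$ of~\cite{OAIlower} assembles its strings from the blocks
\begin{equation}\label{eq:blocks}
W_e=(01)^{\lfloor h/2\rfloor+e-1}\,1\,(01)^{h-\lfloor h/2\rfloor-e},\qquad e\in\{-1,0,1\},
\end{equation}
for a large $h$, and pads them at the end. It relies on the fact that a trace does not reveal how many blocks have gone by.

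At larger deletion probabilities, polynomial bounds are known for special strings. These include strings without long stretches of short period, for $q=n^{-o(1)}$~\cite{CDLSS}, and strings whose ones are well separated~\cite{KMMP,ALN}. A one among zeros cannot be forged by deletions, whereas our defects can. Aligning a trace to a known prefix is a key step in average-case reconstruction~\cite{HMPW,PZ,HPPZ}, where the prefix is distinctive everywhere. For codes, far fewer than $\poly(n)$ traces suffice~\cite{CGMR,BLS}.

\subsection{Channel model}

The length $n$ and the deletion probability $q$ are known, and $p=1-q$. We say that $x\in\bits^n$ \emph{can be reconstructed from $t$ traces} if the maximum likelihood estimator over all of $\bits^n$ outputs $x$ with probability at least $1-2^{-n}$ from $t$ traces of $x$. Thus the decoder is told nothing about the structure of $x$. We study the number of traces and make no claim about running time.

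\subsection{Our contributions}

Fix integers $b,K,\ell_0\geq1$ and a real $\alpha\in(1/2,1)$, and put $m=2b$. All constants may depend on these parameters. A word of length $m$ is \emph{regular} if it has a period of at most $b$. A position $i$ is \emph{regular} in $x$ if $x[i,i+m)$ is regular, and \emph{irregular} otherwise.

\begin{defn}
Let $x\in\bits^n$ and let $S$ be a positive integer.
\begin{itemize}
\item $x$ is \emph{porous up to $S$} if every substring of length $\ell\in[\ell_0,S]$ contains a substring of length at least $\ell^\alpha$ with a period of at most $b$. It is \emph{porous} if this holds for $S=n$.
\item $x$ is \emph{$S$-marked} if any $S$ consecutive positions in $[0,n-m]$ include a \emph{marker}, meaning an irregular position $u\geq S/K$ such that all positions in $[u-S/K,u)$ are regular.
\item $x$ is \emph{balanced} if, for some $S\geq\log^2n$, it is $S$-marked and porous up to $S$.
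\end{itemize}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, for $q\leq c/\sqrt{\log n\log\log n}$, every balanced string $x\in\bits^n$ can be reconstructed from $\poly(n)$ traces. The polynomial does not depend on $S$ or $q$.
\end{thm}

For $h\geq\log^2n$, every concatenation of the blocks~\eqref{eq:blocks} is balanced: take $b=2$, $K=4$, $\alpha=3/4$, $S=3h$, and an absolute constant $\ell_0$. Hence the exponent $1/3$ in the condition $q\gg(\log n)^{-1/3}$ of~\cite{OAIlower} cannot be raised above $1/2$ by any arrangement of these blocks. The proof has two parts.

\begin{itemize}
\item We show that markers keep a single trace synchronized. Here the bits outside the markers and the periodic stretches preceding them are arbitrary. After $k$ symbols of a trace have been read, the \emph{cursor} $J(k)$ is the position of $x$ that follows the source of the last symbol read, with $J(0)=0$.

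\begin{thm}\label{thm:lock}
There are constants $c,C>0$ with the following property. Let $0<q\leq c$ and $S\geq q^{-3}$, let $x\in\bits^n$ be $S$-marked, and let $j^*\in[0,n-m]$. There is a rule, depending on $x$ and $j^*$, that reads a trace of $x$ from left to right and stops with its cursor within $S/(2K)$ of $j^*$, except with probability at most $Cn\exp(-cq^{-2}/\log(1/q))$.
\end{thm}

The failure probability does not depend on the spacing $S$.

\item An approximate position is useful only if we can then detect the next bit, against an arbitrary continuation of the string. The inductions of~\cite{BVW,OAIupper} raise their bias to a constant power at each of about $\log\log n$ scales. We show that periodic stretches reduce this loss to a factor polynomial in the current scale. This also gives a result for constant deletion probability.

\begin{thm}\label{thm:porous}
There is a constant $q_0>0$ such that, for $q\leq q_0$, every porous string $x\in\bits^n$ can be reconstructed from $\poly(n)$ traces.
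\end{thm}

Porous strings need not be sparse. Overwriting the first $\lceil2^{(k+2)\alpha}\rceil$ bits of every dyadic block of length $2^k$ with zeros, for all $k\geq k_0$, makes any string porous with $\ell_0=2^{k_0+1}$. It affects only an $O(2^{-(1-\alpha)k_0})$ fraction of the bits.
\end{itemize}

These results fall short of locating the threshold for worst-case reconstruction, because they cover only balanced or porous strings. Section~\ref{sec:open} describes the obstacle.

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:lock} proves Theorem~\ref{thm:lock}. Section~\ref{sec:local} constructs the local test and proves Theorems~\ref{thm:porous} and~\ref{thm:main}. Section~\ref{sec:open} lists open problems.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Positions are numbered from $0$. We write $x[i,j)$ for $x_i\cdots x_{j-1}$ and $x[i,\cdot)$ for the suffix starting at $i$. Logarithms are natural, $\ii=\sqrt{-1}$, and $C$ denotes a constant that may change between occurrences. We assume that $n$ is large.

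We extend finite strings by infinitely many zeros. A trace of the extended string is the original trace followed by zeros, so this gives no extra information. We set $a_x(i)=1$ if $i$ is irregular in $x$, and $a_x(i)=0$ otherwise.

We use the following Markov property. If reading stops at a time determined by the symbols already read, and the cursor is then at $J$, the unread symbols form a fresh trace of $x[J,\cdot)$.

\subsection{Reduction to two strings}

Let $\Delta_q(x,y)$ be the total variation distance between the trace distributions of $x$ and $y$. It is nonincreasing in $q$, since further symbols can be deleted from a trace.

\begin{lem}\label{lem:mle}
If $\Delta_q(x,y)\geq\Delta$ for all $y\in\bits^n\setminus\{x\}$, then $x$ can be reconstructed from $O(n/\Delta^2)$ traces.
\end{lem}
\begin{proof}
The Hellinger affinity of the two distributions is at most $\sqrt{1-\Delta^2}$. So $y$ is at least as likely as $x$ on $t$ traces of $x$ with probability at most $e^{-t\Delta^2/2}$. Take a union bound over $y$.
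\end{proof}

\subsection{Periods}

The following observation goes back to Robson~\cite{Robson} and was brought to trace reconstruction by Chase~\cite{ChaseU}.

\begin{lem}\label{lem:period}
If $w$ has length $m-1$, then at most one of $w0$ and $w1$ is regular.
\end{lem}
\begin{proof}
Suppose they have periods $p_0,p_1\leq b$. Since $|w|\geq p_0+p_1-1$, the Fine--Wilf theorem~\cite{FW} shows that $w$ has period $\gcd(p_0,p_1)$. Then $0=w_{m-1-p_0}=w_{m-1-p_1}=1$.
\end{proof}

\subsection{The Poisson inequality}

Let $f$ be analytic in a neighborhood of the half-plane $\Re s\geq\gamma$, with $|f|\leq M$ on that half-plane. Subharmonicity of $\log|f|$ gives, for $h>0$ and real $\xi$,
\begin{equation}\label{eq:poisson}
\int_{\mathbb R}\log\frac{M}{|f(\gamma+\ii\tau)|}\cdot\frac{h\,d\tau}{\pi(h^2+(\tau-\xi)^2)}\leq\log\frac{M}{|f(\gamma+h+\ii\xi)|}.
\end{equation}

\section{Synchronization from invisible markers}\label{sec:lock}

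We first explain the role of $q^2$. Over about $w^2/q$ trace symbols, the position in $x$ drifts by about $w$ from its expected value. This stretch contains $M\approx w^2/(qS)$ markers. Count the irregularities in a cell of width $w$ around the predicted location of each marker. A correct prediction adds about $M$ to the count, while the noise has variance about $qwM$. The signal dominates once $w\gg q^2S$. We can therefore keep correcting the position at resolution about $q^2S$. An error of order $S$ requires an excess of about $q^{-2}$ wrong corrections.

\subsection{Counting irregular positions}

Let $T$ be a trace of $x$, let $\pi(k)$ be the source position of $T_k$, and let $\cF_k$ be the $\sigma$-field generated by $\pi(0),\dots,\pi(k)$. Let $\varphi$ be the indicator function of irregular words. Define
\[
A_k=p^{-(m-1)}\sum_{k=k_0<k_1<\cdots<k_{m-1}}(-q/p)^{k_{m-1}-k-(m-1)}\,\varphi(T_{k_0}\cdots T_{k_{m-1}}).
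\]
Let $A_k^{[h]}$ retain the terms in which the exponent of $-q/p$ is at most $h$. At most $2^{h+m}$ terms have exponent $h$. Thus, for $q\leq1/16$,
\begin{equation}\label{eq:trunc}
|A_k|\leq C,\qquad |A_k-A_k^{[h]}|\leq C(4q)^{h+1}.
\end{equation}

\begin{lem}\label{lem:variance}
Let $q\leq1/16$ and $E_k=A_k-a_x(\pi(k))$. For every fixed finite set $\mathcal I$ of indices that are at least $k^*$,
\[
\E\Big[\Big(\sum_{k\in\mathcal I}E_k\Big)^2\,\Big|\,\cF_{k^*}\Big]\leq Cq|\mathcal I|.
\]
\end{lem}
\begin{proof}
Group the terms of $A_k$ by the source positions $\pi(k)=i_0<\cdots<i_{m-1}$. Given $\cF_k$, all of these are retained with probability $p^{m-1}$. Every other position between them independently contributes a factor of mean $q+p(-q/p)=0$. Only the consecutive tuple survives, so $\E[E_k\mid\cF_k]=0$.

With conditional probability at least $1-mq$, the $m-1$ bits after $\pi(k)$ are retained. In that case $|E_k|\leq Cq$ by~\eqref{eq:trunc}. Hence $\E[E_k^2\mid\cF_k]\leq Cq$, which bounds the covariances with $|k-k'|<m-1$.

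If $h=k'-k-(m-1)\geq0$, then $A_k^{[h]}-a_x(\pi(k))$ is $\cF_{k'}$-measurable. By~\eqref{eq:trunc}, $|\E[E_kE_{k'}\mid\cF_{k^*}]|\leq C(4q)^{h+1}$. Summing these bounds proves the lemma.
\end{proof}

\subsection{Estimating the offset}

For a large constant $C_1$, set
\[
\Lambda=S/K,\quad r=\lceil3\log(1/q)\rceil,\quad w=\lceil C_1rq^2S\rceil,\quad R=\Big\lfloor\frac{w^2}{10^6q}\Big\rfloor,\quad M=\Big\lfloor\frac{R}{4rS}\Big\rfloor .
\]
Since $S\geq q^{-3}$, we have $qw\geq C_1$. Choose $C_1$ large and then $q$ small. Then
\begin{equation}\label{eq:params}
R\geq8rS,\qquad M\geq\frac{C_1qw}{2\cdot10^7},\qquad m\leq w\leq\Lambda/100 .
\end{equation}

Suppose the cursor is at $J$, and number the unread symbols from $0$. After $k$ more symbols the cursor is at $J+k/p+X_k$, where $X_k$ is a sum of $k$ independent centered geometric variables of variance $q/p^2$. The logarithm of their moment generating function has second derivative $qe^\lambda/(1-qe^\lambda)^2$, which is at most $4q$ for $|\lambda|\leq1$. Therefore
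\begin{equation}\label{eq:mgf}
\E e^{\lambda X_k}\leq e^{2qk\lambda^2}\qquad(|\lambda|\leq1).
\end{equation}

\begin{lem}\label{lem:offset}
Let $j\geq0$ be real with $j+R\leq n-m$. There is a function $\hat e$ of the next $R-2w$ trace symbols such that, whenever the cursor is at $J=j+e$ with $|e|\leq\Lambda/4$,
\[
\Pr[|\hat e-e|\leq5w]\geq1-10^{-4}.
\]
\end{lem}
\begin{proof}
Pick one marker in $[j+(2l-1)S,\,j+2lS)$ for each $l=1,\dots,rM$. Split these markers into $r$ consecutive groups of $M$. A \emph{candidate} is a multiple $z$ of $w$ with $|z|\leq\Lambda/2$. There are at most $q^{-2}$ candidates.

The \emph{cell} of a marker $u$ for the candidate $z$ is
\[
\{k:\ |k/p-(u-j-z)|\leq3w\}.
\]
The \emph{score} of a group for $z$ is the sum of $A_k^{[w]}$ over its $M$ cells. Accept $z$ if more than half of the groups have score at least $M/2$. Let $\hat e$ be the largest accepted candidate, or $0$ if there is none.

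By~\eqref{eq:params}, each cell has at most $7w$ elements and lies in $[0,R-4w-m]$. So $\hat e$ reads only the permitted symbols. Cells for the same candidate are more than $w+m$ apart. Consider three events.
\begin{enumerate}
\item We have $|\pi(k)-J-k/p|\leq w$ for all $k<R$. Since $\pi(k)=J+k/p+X_{k+1}+q/p$, Kolmogorov's inequality bounds the failure probability by $4Rq/(pw)^2\leq10^{-5}$.

\item In every group at least $3M/4$ marker positions are retained. By Markov's inequality, this fails with probability at most $4qr$.

\item For every candidate, more than half of the groups have a score at distance less than $M/4$ from the sum of $a_x(\pi(k))$ over their cells.
\end{enumerate}

To bound the third failure probability, fix a candidate and a group. By~\eqref{eq:trunc}, replacing $A_k^{[w]}$ by $A_k$ changes the score by at most $M/20$. The outcomes of earlier groups are determined by $\cF_{k^*}$, where $k^*$ is the first index in this group's cells. By Lemma~\ref{lem:variance} and Chebyshev's inequality, the group fails with conditional probability at most $Cqw/M$. This is at most $1/100$ for large $C_1$. At least half of the groups thus fail with probability at most $2^r10^{-r}\leq q^3$. A union bound over the candidates gives failure probability at most $q$.

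For small $q$, all three events hold with probability at least $1-10^{-4}$. Assume they do.

If $|z-e|\leq w$, every retained marker appears in its own cell. The sum of $a_x(\pi(k))$ is then at least $3M/4$ in each group, so $z$ is accepted. Such a candidate exists.

If $z\geq e+5w$, every $k$ in the cell of $u$ satisfies $|\pi(k)-(u+e-z)|\leq4w$, and hence $u-\Lambda\leq\pi(k)<u$. These positions are regular, so $z$ is rejected. We conclude that $e-w\leq\hat e<e+5w$.
\end{proof}

\subsection{The tracking algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
Let $j_t=tR/p$. For $t=0,1,\dots$, as long as $j_{t+1}\leq j^*$, perform the following round. Compute $\hat e$ from Lemma~\ref{lem:offset} with $j=j_t$. Advance by a total of $R-2w$ symbols if $\hat e>0$, and by $R+2w$ symbols otherwise. When no round remains, advance by $\lfloor p(j^*-j_t)\rfloor\leq R$ symbols and stop. There are at most $n$ rounds.

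Let $j_t+e_t$ be the cursor at the start of round $t$, so that $e_0=0$. Then
\[
e_{t+1}=e_t\mp2w/p+X_{R\mp2w}.
\]
Put $X^*=\max(|X_{R-2w}|,|X_{R+2w}|)$ and $V_t=\exp(|e_t|/w)$. By~\eqref{eq:mgf}, $\E\exp(2X^*/w)\leq5$.

We always have $|e_{t+1}|\leq|e_t|+3w+X^*$. If $6w\leq|e_t|\leq\Lambda/4$, then $\hat e$ has the sign of $e_t$ with probability at least $1-10^{-4}$. In that case $|e_{t+1}|\leq|e_t|-2w+X^*$. By Cauchy--Schwarz, conditionally on the past,
\[
\E V_{t+1}\leq\Big(\exp(-2)\sqrt5+\exp(3)\sqrt{5\cdot10^{-4}}\Big)V_t\leq0.8\,V_t .
\]
If $|e_t|<6w$, then $\E V_{t+1}\leq C$.

Let $U_t=V_t$ if $|e_l|\leq\Lambda/4$ for all $l<t$, and $U_t=0$ otherwise. We have shown that $\E U_{t+1}\leq0.8\,\E U_t+C$, so $\E U_t\leq C$ for all $t$. By Markov's inequality, some $|e_t|$ exceeds $\Lambda/4$ with probability at most $Cn\exp(-\Lambda/(4w))$.

By~\eqref{eq:mgf}, the fluctuation in the final advance exceeds $\Lambda/8$ with probability at most $3\exp(-\Lambda/(4w))$. Outside these events the final error is at most $\Lambda/4+\Lambda/8+2\leq\Lambda/2$. Since $\Lambda/w=\Omega(q^{-2}/\log(1/q))$, the theorem follows.
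\end{proof}

\section{Reconstruction from an approximate position}\label{sec:local}

We now construct a statistic that distinguishes two strings and is insensitive to a large error in the starting position. As in~\cite{BVW}, the tolerated error grows by a power at each step. Comparing phases through products of at most four Fourier coefficients, indexing a statistic by its last position, and expanding a smooth cutoff into exponentials are ideas from~\cite{OAIupper}. The difference here is that all factors but one are copies of the nonnegative sequence $a_x$. After a periodic stretch, these factors can be made polynomially large regardless of how small the current bias is.

\subsection{Probes}

A \emph{probe} $F$ is a finite rooted tree with the following labels. Each node carries a function $\bits^m\to\bits$ that vanishes on regular words. Each edge carries a complex \emph{rate} $u$ with $\Re u>0$, and a minimum gap in $\{0,1\}$. For an infinite string $v$, set $F_v(i)=0$ for $i<0$, and otherwise define recursively
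\[
F_v(i)=\varphi_{\mathrm{root}}(v[i,i+m))\prod_{c}\ \sum_{g\geq g_c}e^{-u_cg}F^{c}_v(i-g).
\]
Here $c$ ranges over the children of the root, $F^c$ is the subtree at $c$, and $u_c,g_c$ label the edge to $c$.

The value $F_v(i)$ depends only on $v[0,i+m)$ and vanishes if $i$ is regular. Its modulus is at most the \emph{size}
\[
B(F)=\prod_{\text{edges}}(1+1/\Re u).
\]
For $\Re s>0$, let $\widehat F_v(s)=\sum_iF_v(i)e^{-si}$. The next lemma is a version of the standard estimator with complex gap weights~\cite{DOS,NP,ChaseU}.

\begin{lem}\label{lem:estimator}
Let $F$ have $k$ nodes, and let $\mathcal U$ be the list consisting of $s$ and the rates of $F$. Suppose that
\[
q\leq\frac1{16},\qquad\sum_{u\in\mathcal U}\Re u\leq1,\qquad q\sum_{u\in\mathcal U}\frac{(\Im u)^2}{\Re u}\leq\frac14 .
\]
Then there is a function $Y$ of the trace with $|Y|\leq2\cdot4^{km}\prod_{u\in\mathcal U}(1+2/\Re u)$ whose mean on traces of $v$ is $\widehat F_v(s)$, for every $v$.
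\end{lem}
\begin{proof}
A \emph{placement} assigns an increasing $m$-tuple of positions to each node. The first entry of a tuple is its \emph{start}. We require each child to start no later than its parent, and strictly earlier if the minimum gap is $1$. An edge \emph{covers} the positions from the start of the child up to, but excluding, the start of the parent. The rate $s$ covers all positions before the start of the root.

Let $Z(\nu)=0$ if the position $\nu$ lies strictly between two consecutive entries of some tuple. Otherwise let $Z(\nu)=e^{-u(\nu)}$, where $u(\nu)$ is the sum of the rates covering $\nu$. Then $\widehat F_v(s)$ is the sum, over all placements in $v$, of the product of the node functions and of all the $Z(\nu)$.

Define $Y$ by the same sum over placements in the trace. Use the factor $Z(\nu)/p$ at positions belonging to a tuple, and $(Z(\nu)-q)/p$ at all other positions. For a fixed source placement, a position of the first kind contributes $p\cdot Z/p=Z$ in expectation. A position of the second kind contributes $q+p(Z-q)/p=Z$. Thus $Y$ is unbiased, provided that the sum of the moduli of its terms obeys the stated bound. We now prove this.

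Write $u(\nu)=\beta_1+\ii\beta_2$. By Cauchy--Schwarz, $q\beta_2^2\leq\beta_1/4$. Also $\beta_1\leq1$, so $0\leq e^{-\beta_1}-q\leq pe^{-\beta_1}$. Hence
\[
\Big|\frac{e^{-u(\nu)}-q}{p}\Big|^2\leq e^{-2\beta_1}+\frac{q\beta_2^2e^{-\beta_1}}{p^2}\leq e^{-\beta_1}\Big(e^{-\beta_1}+\frac{\beta_1}2\Big)\leq e^{-\beta_1}.
\]
Call a position a \emph{hole} if it lies within the span of a tuple but belongs to no tuple. Its factor has modulus $q/p\leq4qe^{-\beta_1/2}$. A term with $h$ holes therefore has modulus at most
\[
2^{km}(4q)^h\prod_{u\in\mathcal U}e^{-l_u\Re u/2},
\]
where $l_u$ is the number of positions covered by $u$.

The numbers $l_u$ determine the starts. In a nonzero term, every position within the span of a tuple is either a hole or an entry of that tuple. The placement can thus be recovered by scanning the spans from left to right and recording which positions are holes. This leaves at most $2^{km+h}$ possibilities. Summing over $h$ and over the $l_u$ gives the bound.
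\end{proof}

\subsection{Moving up one scale}

In this subsection and the next, $x$ and $y$ are infinite strings whose first difference is at position $d+m-1$, where $d\geq0$. By Lemma~\ref{lem:period}, $d$ is irregular in at least one of them. We assume the following for a constant $\ell_1$:
\begin{equation}\label{eq:gaps}
\begin{gathered}
\text{for every $\ell\geq\ell_1$, the interval $[d-\ell,d)$ contains at least $\ell^\alpha/10$}\\
\text{consecutive integers, each of which is negative or a regular position.}
\end{gathered}
\end{equation}
Since $F_x(i)=F_y(i)$ for $i<d$, we may define
\[
H_F(s)=e^{sd}\big(\widehat F_y(s)-\widehat F_x(s)\big)=\sum_{i\geq d}(F_y(i)-F_x(i))e^{-s(i-d)}.
\]
Let $\eta=(\alpha-1/2)/4<1/8$. For a scale $\sigma$, put
\[
\sigma'=\sigma^{1+\eta},\qquad\omega=\sigma^{1+2\eta},\qquad G=\sigma^{1+3\eta},\qquad D=\sigma^{2-\eta},\qquad D'=(\sigma')^{2-\eta}.
\]

\begin{lem}\label{lem:step}
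Let $\sigma$ exceed a sufficiently large constant, and let $1/\sigma\leq\Theta\leq\pi$. Suppose that $F$ is a probe of size at most $B$ and that
\[
|H_F(1/D+\ii\tau)|\geq\delta\quad\text{for some }|\tau|\leq\Theta,
\]
where $\delta\leq1$ and $B/\delta\leq\exp(\sigma^\eta)$. Then there is a probe $F'$ such that
\[
|H_{F'}(1/D'+\ii\tau')|\geq\frac{\delta}{B\sigma^{70}}\quad\text{for some }|\tau'|\leq2/\sigma'.
\]
The edges of $F'$ are all or none of the edges of $F$, together with at most three new edges. The new rates satisfy $1/(2D)\leq\Re u\leq3/D$ and $|\Im u|\leq7\Theta$.
\end{lem}
\begin{proof}
We have $D^\alpha\geq\sigma^{1+7\eta}$. Apply~\eqref{eq:gaps} with $\ell=D$, and let $o$ be the first position after the resulting stretch that is irregular in $x$ or in $y$. Then $d-D\leq o\leq d$, and every probe vanishes on $[o-G,o)$ for both strings. By symmetry, assume that $a_x(o)=1$. For $v\in\{x,y\}$, define
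\[
A_v(\theta)=\sum_{i\geq o}a_v(i)e^{-(1/D+\ii\theta)(i-o)},\qquad
\Phi_v=\sum_{i\geq o}F_v(i)e^{-(1/D+\ii\tau)(i-o)} .
\]
Then $|A_v|\leq2D$, $|\Phi_v|\leq2DB$, and $|\Phi_y-\Phi_x|\geq\delta/e$. Moreover, $A_v(-\theta)=\overline{A_v(\theta)}$.

\medskip\noindent\emph{Step 1: A large product at every frequency.}
The series $\sum_{i\geq o}a_x(i)e^{-s(i-o)}$ is at least $1$ at the real point $s=1/D+\Theta$. By~\eqref{eq:poisson},
\[
\int_{-2\Theta}^{2\Theta}\log\frac{2D}{|A_x(\theta)|}\,d\theta\leq5\pi\Theta\log(2D).
\]
Fix $\beta$ with $|\beta|\leq\Theta$ and average over $\theta\in[-\Theta,\Theta]$. Since $5\pi<16$, some such $\theta$ satisfies
\[
|A_x(\theta+\beta)A_x(-\theta)|\geq\mu:=(2D)^{-14}.
\]
Let $N=\lceil D\rceil$. For $j=0,\dots,N$, choose $\theta_j$ in this way for $\beta=j\tau/N$. Put $Q_v(j)=A_v(\theta_j+j\tau/N)A_v(-\theta_j)$.

\medskip\noindent\emph{Step 2: A difference at low total frequency.}
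Let $\epsilon=\delta\mu^2/(1000BD^2)$. We claim that one of the products
\begin{equation}\label{eq:products}
Q_v(0),\qquad Q_v(j)\overline{Q_v(j-1)}\quad(1\leq j\leq N),\qquad\Phi_v\overline{Q_v(N)}
\end{equation}
differs by at least $\epsilon$ between $v=x$ and $v=y$.

Suppose that this fails for the first $N+1$ products, and let $\rho_j=Q_y(j)/Q_x(j)$. Then $\rho_0$ and all the numbers $\rho_j\overline{\rho_{j-1}}$ are within $\epsilon/\mu^2$ of $1$. Taking logarithms and adding the errors gives $|\rho_N-1|\leq4(N+1)\epsilon/\mu^2$. The last product then differs by
\[
|Q_x(N)|\,|\Phi_y\overline{\rho_N}-\Phi_x|\geq\mu\big(\delta/e-2DB|\rho_N-1|\big)\geq\mu\delta/3\geq\epsilon .
\]
This proves the claim.

\medskip\noindent\emph{Step 3: Turning the product into a probe.}
The chosen product has $r\leq4$ factors of the form
\[
\sum_{i\geq o}F^{(l)}_v(i)e^{-(1/D+\ii\tau_l)(i-o)} .
\]
At most one $F^{(l)}$ is $F$, and the others are the one-node probe $a$. We have $|\tau_l|\leq2\Theta$, and $\kappa=\sum_l\tau_l$ satisfies $|\kappa|\leq\pi/D\leq1/(2\sigma')$.

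Expand the product and split its terms according to the order of the $r$ indices, breaking ties by the label $l$. One of the at most $24$ parts differs by at least $\epsilon/24$. After relabeling, it is a sum over $i_1\leq\cdots\leq i_r$, with some inequalities strict. Write $t=i_1-o$ and $g_l=i_{l+1}-i_l$. The coefficient of $\prod_lF_v^{(l)}(i_l)$ is
\[
\mathbf 1[t\geq0]\,e^{-(r/D+\ii\kappa)t}\prod_{l<r}e^{-c_lg_l},\qquad c_l=\frac{r-l}{D}+\ii(\tau_{l+1}+\cdots+\tau_r).
\]

Replace $\mathbf 1[t\geq0]$ by the distribution function $\chi(t)$ of a Gaussian with mean $-G/2$ and variance $\omega^2$. The terms with $-G\leq t<0$ vanish. For all other $t$, the two cutoffs differ by at most $\exp(-\max(G,|t|)^2/(8\omega^2))$. Since $G/\omega^2\gg1/D$, this dominates the growth of $e^{-rt/D}$ for negative $t$. The total change is at most $B\sigma^C\exp(-\sigma^{2\eta}/16)$. This is less than $\epsilon/100$, because $B/\delta\leq\exp(\sigma^\eta)$.

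Put $s=1/(2D)+\ii\xi$ and $z=r/D+\ii\kappa-s$, so that $1/D\leq\Re z\leq4/D$. Fourier inversion gives
\[
\chi(t)e^{-(r/D+\ii\kappa)t}=\int_{\mathbb R}f(\xi)e^{-st}\,d\xi,\qquad f(\xi)=\frac{\exp(zG/2+z^2\omega^2/2)}{2\pi z}.
\]
Since $\omega\leq G\leq D$, we have $|f(\xi)|\leq CD\exp(-(\xi-\kappa)^2\omega^2/2)$. In particular, $\int|f|\leq D$.

Next, $t=(i_r-o)-\sum_lg_l$, and so
\[
e^{-st}\prod_{l<r}e^{-c_lg_l}=e^{-s(i_r-o)}\prod_{l<r}e^{-(c_l-s)g_l}.
\]
Form a probe $F^\xi$ by making the root of $F^{(l)}$ a child of the root of $F^{(l+1)}$, with rate $c_l-s$ and the appropriate minimum gap. We have shown that
\[
\Big|\int_{\mathbb R}f(\xi)e^{-s(d-o)}H_{F^\xi}(s)\,d\xi\Big|\geq\frac{\epsilon}{24}-\frac{\epsilon}{100}.
\]
Here $|e^{-s(d-o)}|\leq1$ and $|H_{F^\xi}(s)|\leq CBD^4$. The range $|\xi|>1/\sigma'$ contributes at most $B\sigma^C\exp(-\sigma^{2\eta}/8)<\epsilon/100$. Hence some $|\xi|\leq1/\sigma'$ satisfies
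\[
|H_{F^\xi}(s)|\geq\delta_1:=\epsilon/(50D).
\]
Let $F'=F^\xi$. Its new rates obey the stated bounds.

\medskip\noindent\emph{Step 4: Moving to the line $\Re s=1/D'$.}
On $\Re s\geq1/D'$ we have $|H_{F'}|\leq M:=CBD^3D'$. Let $\delta_2$ be the maximum of $|H_{F'}(1/D'+\ii\tau')|$ over $|\tau'-\xi|\leq1/\sigma'$. Apply~\eqref{eq:poisson} with $h=1/(2D)-1/D'>0$. The kernel has mass at most $\sigma'/D=\sigma^{2\eta-1}$ outside this interval, so
\[
(1-\sigma^{2\eta-1})\log(M/\delta_2)\leq\log(M/\delta_1).
\]
The right side is $O(\sigma^\eta)$, and $3\eta<1$. Therefore $\delta_2\geq\delta_1/2\geq\delta/(CBD^{31})\geq\delta/(B\sigma^{70})$.
\end{proof}

\subsection{Moving through all scales}

\begin{lem}\label{lem:local}
There are constants $q_0,C_2>0$ with the following property. Let $q\leq q_0$ and $L\geq2$, and let $x,y$ satisfy~\eqref{eq:gaps}. Then there are a probe $F$, a number $s$ with $\Re s>0$, and a function $Y$ of the trace such that
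\[
|s|\leq\frac1{2L},\qquad|H_F(s)|\geq L^{-C_2},\qquad|Y|\leq L^{C_2},
\]
and $Y$ has mean $\widehat F_v(s)$ on traces of every string $v$.
\end{lem}
\begin{proof}
Fix a large constant $\sigma_0$. Let $\sigma_{j+1}=\sigma_j^{1+\eta}$ and $D_j=\sigma_j^{2-\eta}$. Let $\Theta_0=\pi$, and $\Theta_j=2/\sigma_j$ for $j\geq1$.

By Lemma~\ref{lem:period}, one of the words $x[d,d+m)$ and $y[d,d+m)$ is irregular. Start with the one-node probe that recognizes this word. Then $H_F(s)$ is a power series in $e^{-s}$ with constant term $\pm1$. By the maximum principle, $|H_F(1/D_0+\ii\tau)|\geq1$ for some $|\tau|\leq\pi$.

Apply Lemma~\ref{lem:step} repeatedly. Step $j$ multiplies the size bound by at most $(3D_j)^3\leq\sigma_j^7$. Since $\prod_{i<j}\sigma_i\leq\sigma_j^{1/\eta}$, after $j$ steps we may take
\[
B\leq\sigma_j^{7/\eta},\qquad\delta\geq\sigma_j^{-(70+7/\eta)/\eta}.
\]
The exponents do not depend on $\sigma_0$. So the hypothesis $B/\delta\leq\exp(\sigma_j^\eta)$ holds at every step if $\sigma_0$ is large.

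Stop at the first $j\geq1$ with $\sigma_j\geq6L$, and let $s$ be the resulting point. Then $\sigma_j\leq CL^2$ and $|s|\leq3/\sigma_j\leq1/(2L)$. The probe has $O(j)=O(\log L)$ nodes. Its rates, together with $s$, satisfy
\[
\sum_u\Re u\leq\sum_{i\geq0}\frac{10}{D_i}\leq1,\qquad
\sum_u\frac{(\Im u)^2}{\Re u}\leq C\sum_{i\geq0}\Theta_i^2D_i\leq C\Big(D_0+\sum_{i\geq1}\sigma_i^{-\eta}\Big).
\]
The last bound is a constant independent of $L$. Lemma~\ref{lem:estimator} thus applies for a small enough constant $q_0$, and gives $|Y|\leq L^{C_2}$.
\end{proof}

\subsection{Combining the local test with the markers}

Let $x\in\bits^n$ be porous up to $S$, and let $y\in\bits^n$ be any other string. By Lemma~\ref{lem:mle}, it suffices to prove $\Delta_q(x,y)\geq n^{-O(1)}$. If the strings differ in their first $m$ bits, then $\Delta_q(x,y)\geq1-2mq\geq1/2$ for small $q$. We may therefore assume that their first difference is at $d+m-1$, with $0\leq d\leq n-m$.

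\begin{lem}\label{lem:suffix}
If $0\leq o\leq d\leq o+2S$, then $x[o,\cdot)$ and $y[o,\cdot)$ satisfy~\eqref{eq:gaps}, with $d-o$ in place of $d$ and a constant $\ell_1$.
\end{lem}
\begin{proof}
If $\ell\geq2(d-o)$, the interval contains at least $\lfloor\ell/2\rfloor$ negative integers. Otherwise $\ell'=\lfloor\ell/4\rfloor\leq\min(S,d-o)$. Porosity applied to $x[d-\ell',d)$ gives at least $(\ell')^\alpha-m+1$ consecutive regular positions. Both numbers exceed $\ell^\alpha/10$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
Apply Lemma~\ref{lem:suffix} with $o=0$ and $S=n$, and then Lemma~\ref{lem:local} with $L=n$. The means of $Y$ on traces of $x$ and of $y$ differ by $|e^{-sd}H_F(s)|\geq n^{-C_2}/2$. As $|Y|\leq n^{C_2}$, we obtain $\Delta_q(x,y)\geq n^{-2C_2}/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity we may assume that $q=c/\sqrt{\log n\log\log n}$. For large $n$ we have $q\leq q_0$ and $S\geq\log^2n\geq q^{-3}$. If $d\leq2S$, the preceding proof applies unchanged.

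Otherwise choose a marker $o\in[d-S,d)$ of $x$, and let $\Lambda=S/K$. Apply Lemmas~\ref{lem:suffix} and~\ref{lem:local} to $x[o,\cdot)$ and $y[o,\cdot)$ with $L=n$. This gives $F$, $s$, and $Y$.

Our test runs the rule of Theorem~\ref{thm:lock} for $x$ with target $j^*=o-\Lambda/2$, and evaluates $Y$ on the unread symbols. Let $J$ be the cursor when the rule stops, and let $\mathcal E$ be the event $o-\Lambda\leq J\leq o$. We have $q^{-2}/\log(1/q)\geq c^{-2}\log n$ for large $n$. For a small enough constant $c$, it follows that
\[
\Pr[\mathcal E]\geq1-n^{-2C_2-1}
\]
on traces of $x$.

Use the same deletion pattern for $x$ and $y$. On $\mathcal E$, the rule reads only symbols from their common prefix. It therefore stops at the same cursor $J$ for both strings.

The positions in $[J,o)$ are regular in both strings, so no node of $F$ can start there. By the Markov property, given $J$ and $\mathcal E$, the two means of $Y$ differ by exactly $e^{-s(d-J)}H_F(s)$. Since $|s|(d-J)\leq1/2$, the factor $e^{-s(d-J)}$ has real part at least $1/3$. The unconditional means thus differ by at least
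\[
\tfrac13\Pr[\mathcal E]\,n^{-C_2}-2n^{C_2}\Pr[\neg\mathcal E]\geq\tfrac14n^{-C_2}.
\]
Hence $\Delta_q(x,y)\geq n^{-2C_2}/8$, and Lemma~\ref{lem:mle} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Do $\poly(n)$ traces suffice for every string when $q\leq(\log n)^{-C}$? Our tracking algorithm works at one scale. Where widely spaced markers give way abruptly to much denser ones, its resolution no longer identifies an individual marker. We do not know how to handle strings with many such transitions.

\item For balanced strings, polynomial reconstruction is now known for $q$ up to $(\log n)^{-1/2-o(1)}$, while the lower bound of~\cite{OAIlower} begins at $(\log n)^{-1/3}$. The informal calculation at the start of Section~\ref{sec:lock} suggests that $1/2$ is the correct exponent.

\item Our tests are designed for a given pair of strings. It would be useful to have a polynomial-time decoder, and to know whether markers that are detectable only collectively can lower the redundancy of practical codes.
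\end{itemize}

\end{document}
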